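# Shortest list recoloring is fixed-parameter tractable for modular-width and treedepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatanaka, Ito and Zhou proved that deciding whether one list coloring can be recolored into another is fixed-parameter tractable (FPT) in the number $k$ of colors plus the modular-width. We show that a *shortest* recoloring sequence can be found in FPT time. This holds with vertex weights, for list homomorphisms, and for a parameter that generalizes both modular-width and treedepth. The main step is to prove that a shortest sequence recolors each vertex a bounded number of times. We also prove two limits. A tower of exponentials of height linear in $k$ is unavoidable already for reachability on cographs, unless P = PSPACE. The shortest problem is NP-hard for constant $k$ on graphs of bounded shrub-depth.

## 1. Introduction

Let $H$ be a graph, possibly with loops, whose $k$ vertices are called colors. Let $G=(V,E)$ be a simple $n$-vertex graph with lists $L(v)\subseteq V(H)$. A *coloring* is a map $f$ with $f(v)\in L(v)$ for all $v$ and $f(u)f(v)\in E(H)$ for all $uv\in E$. The case $H=K_k$ is ordinary *list coloring*, and the general case is *list homomorphism*.

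An *instance* is a tuple $(G,L,\alpha,\beta)$, where $\alpha,\beta$ are colorings. A *sequence* for it is a sequence of colorings from $\alpha$ to $\beta$ in which each step recolors one vertex. The *reachability problem* asks whether a sequence exists. The *shortest problem* asks for a shortest one. In the *weighted problem*, each recoloring of $v$ costs an integer $w(v)\ge0$, given in binary, and we seek a cheapest sequence.

### Previous results

Write mw, td and vc for modular-width, treedepth and vertex cover number.

- Hatanaka, Ito and Zhou [8] proved that reachability for list coloring is FPT in $k+\mathrm{mw}$. They solved the shortest problem for the more restrictive parameter $k+\mathrm{vc}$.
- Wrochna [15] proved that reachability for homomorphisms is FPT in $k+\mathrm{td}$.
- Hatanaka, Ito and Zhou [9] later extended reachability to list homomorphisms for $k+\mathrm{mw}$, and to constraint satisfaction with domain size $k$ for $k+\mathrm{td}$. Their algorithm for the shortest problem again needs $k+\mathrm{vc}$.

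To our knowledge these are the strongest results for these structural parameters. Other FPT algorithms for shortest reconfiguration take the length as a parameter [2, 11], or concern moving tokens, with neighborhood diversity or the number of tokens in the parameter [6].

Reachability for list coloring is PSPACE-complete for $k=4$ [1], on cographs when $k$ is unbounded [7], and for constant $k$ and constant bandwidth [15].

### New results

A *biclique* is the set of all edges between two disjoint vertex sets that are completely adjacent to each other. The two sets need not be independent. A *deletion round* deletes one biclique, possibly empty, from each connected component. The *biclique-depth* $\mathrm{bd}(G)$ is the least number of rounds that make $G$ edgeless.

**Theorem 1.** The weighted problem for list homomorphisms can be solved in time $g(k,\mathrm{bd}(G))\cdot|\mathrm{input}|^{O(1)}$, where $g$ is computable. The algorithm outputs a cheapest sequence or reports that none exists.

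**Corollary 2.** The weighted problem, and hence the shortest problem, is FPT in each of the following settings:

- (a) in $k+\mathrm{mw}$ for loopless $H$, and in particular for list coloring;
- (b) in $k+\mathrm{td}$ for every $H$;
- (c) in $k$ for loopless $H$, on every class of bounded shrub-depth that excludes some co-matching;
- (d) for constraint satisfaction, in the domain size plus the treedepth of the primal graph.

Shrub-depth and co-matchings are defined in Section 2. Part (a) strengthens the main theorem of [8]. Parts (a), (b) and (d) turn all three reachability results listed above into optimization results. The algorithm rests on the following structural theorem.

**Theorem 3.** There is a computable function $F$ such that every shortest sequence recolors each vertex at most $F(k,\mathrm{bd}(G))$ times.

We prove that $g$ and $F$ are computable, but give no closed-form upper bounds. They must grow very fast. Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(j+1)=2^{\mathrm{tow}(j)}$, and let $\log^*n=\min\{j:\mathrm{tow}(j)\ge n\}$. A graph is *trivially perfect* if its edges are the ancestor–descendant pairs of a rooted forest. Such graphs are cographs.

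**Theorem 4.** Consider list coloring on trivially perfect graphs.

- (a) Reachability is PSPACE-complete with $k\le10\log^*n+O(1)$ colors. Unless P = PSPACE, it cannot be decided in time $\mathrm{tow}(\lfloor k/11\rfloor)\,n^{O(1)}$.
- (b) For all large $k$ there is a yes-instance in which every sequence recolors some vertex at least $\mathrm{tow}(\lfloor k/11\rfloor)$ times.

On cographs, the reachability algorithm of [8] takes time $\mathrm{tow}(O(k))\,n^{O(1)}$. By (a), the height of this tower is optimal up to a constant factor unless P = PSPACE.

Finally, the co-matching hypothesis in Corollary 2(c) cannot be dropped unless P = NP.

**Theorem 5.** The shortest problem for list coloring is NP-hard with 23 colors on a class of bounded shrub-depth.

### Sources of ideas

Folding equivalent subtrees is the method of [8, 15]. By itself it does not preserve distances. Lemma 10 is a special case of Nash-Williams's theory of better-quasi-orders (see [14]), and we include the standard Ramsey argument. Biclique deletions are special cases of the subflips of [12]. Lemma 12 generalizes the forbidding gadgets of [8]. The repeated shortening of addresses in Section 6 is in the spirit of the encodings of Frick and Grohe [4].

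## 2. Biclique-depth

A *tree-model* of $G$ of height $s$ with $c$ labels is a rooted tree whose leaves all have depth $s$ and are the vertices of $G$. Each leaf has one of $c$ labels. Adjacency of two vertices must depend only on their labels and the height of their lowest common ancestor. A class has *bounded shrub-depth* if its graphs have tree-models with bounded $s$ and $c$ [5].

A *co-matching of order $t$* consists of distinct vertices $u_1,\dots,u_t,v_1,\dots,v_t$ such that $u_iv_j$ is an edge exactly when $i\ne j$. We write $\omega(G)$ for the clique number.

**Lemma 6.**

- (a) $\mathrm{bd}(G)\le(\omega(G)-1)(\max\{2,\mathrm{mw}(G)\}-1)$.
- (b) $\mathrm{bd}(G)\le\mathrm{td}(G)-1$.
- (c) Suppose $G$ has a tree-model of height $s$ with $c$ labels, and has no clique or co-matching of order $t\ge2$. Then $\mathrm{bd}(G)\le sc^2t$.

*Proof.* Components are processed in parallel, so the biclique-depth of a disjoint union is the maximum over its parts.

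(a) Use induction on $\omega(G)$. We may assume that $G$ is connected and has an edge. The root of its modular decomposition gives a partition into modules $M_1,\dots,M_p$ with connected quotient, where $2\le p\le\max\{2,\mathrm{mw}(G)\}$. At a series node, this is obtained by grouping the children into two parts.

For $i=1,\dots,p-1$, delete the biclique between $M_i$ and the later modules adjacent to it. What remains is the disjoint union of the graphs $G[M_i]$. Each has modular-width at most $\mathrm{mw}(G)$. Each has smaller clique number than $G$, because $M_i$ is completely adjacent to some outside vertex. The induction hypothesis finishes the proof.

(b) In each component, delete the edges at the root of an optimal elimination tree, and use induction.

(c) Use induction on $s$, the case $s=0$ being trivial. We prove the statement under a weaker hypothesis: we exclude $K_t$, and only those co-matchings of order $t$ in which all $u_i$ have one label and all $v_i$ have another.

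Call the subtrees at the children of the root *branches*. Consider each unordered pair of labels $a,b$ that are adjacent across different branches.

If $a=b$, fewer than $t$ branches contain this label. So fewer than $t$ deletions remove all $aa$-edges between branches.

If $a\ne b$, call a branch *bad* if it contains a nonadjacent pair with labels $a,b$. There are fewer than $t$ bad branches, as otherwise we find an excluded co-matching. For each bad branch, delete the biclique between its $a$-vertices and the $b$-vertices outside it. Then delete the biclique between all other $a$-vertices and all $b$-vertices.

After at most $c^2t$ deletions, no edge joins two branches. Within a branch, the edges for each pair of labels have been either all kept or all deleted. So the induction hypothesis applies to every branch. ∎

If $H$ is loopless, the existence of $\alpha$ gives $\omega(G)\le k$. Thus Corollary 2(a)–(c) follows from Theorem 1 and Lemma 6.

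The new parameter is strictly more general. Attaching a pendant vertex to every vertex of $K_{r,r}$ gives a prime graph of treedepth greater than $r$ and biclique-depth at most 2.

A *signed tree of height $h$* for $G$ is a rooted tree whose leaves all have depth $h$ and are the vertices of $G$, together with vectors $\sigma(v)\in\{+,-,0\}^h$. Leaves have height 0. We require:

> $uv\in E$ if and only if, for some $i\in\{1,\dots,h\}$, the leaves $u,v$ have the same ancestor of height $i$ and $\{\sigma_i(u),\sigma_i(v)\}=\{+,-\}$.

Restricting a signed tree to a nonempty set of leaves and their ancestors gives a signed tree for the induced subgraph.

**Lemma 7.** A signed tree of height $\mathrm{bd}(G)+1$ can be computed in FPT time with parameter $\mathrm{bd}(G)$.

*Proof.* Given disjoint vertex sets $A_i,B_i$ for each $i=1,\dots,d$, put $G_d=G$, and obtain $G_{i-1}$ from $G_i$ by deleting all edges between $A_i$ and $B_i$. By definition, $\mathrm{bd}(G)\le d$ if and only if the sets can be chosen so that:

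- any $u\in A_i$ and $v\in B_i$ in the same component of $G_i$ are adjacent in $G_i$;
- $G_0$ is edgeless.

Given such sets, let the nodes of height $i\le d$ be the components of $G_i$, with parents given by inclusion, and add a root. Let $\sigma_i$ be $+$ on $A_i$, $-$ on $B_i$ and $0$ elsewhere, and let $\sigma_{d+1}=0$. This is a signed tree.

It also shows that $G$ has clique-width at most $3^{d+1}$. Use the sign vectors as labels. At a node of height $i$, take the disjoint union of the children and join all pairs of labels with opposite signs in coordinate $i$.

The conditions on the sets are expressible in monadic second-order logic with vertex-set variables ($\mathrm{MSO}_1$). We use two known results.

- In FPT time with parameter $c$, one can find a clique-width expression with $2^{O(c)}$ labels or conclude that the clique-width exceeds $c$ [13].
- Given such an expression, one can find sets satisfying an $\mathrm{MSO}_1$ formula, or conclude that there are none, in FPT time with the formula and the number of labels as parameters [3].

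Apply these for $d=0,1,2,\dots$ until suitable sets are found. ∎

For modular-width and treedepth, the proof of Lemma 6 gives the sets directly from the usual decompositions.

## 3. Each vertex is recolored boundedly often

Fix $H$ and $h$. In this section every instance comes with a signed tree of height $h$. All bounds will be computable from $H$ and $h$.

The *profile* of a sequence is the function $m\colon V\to\mathbb N$ that counts the recolorings of each vertex. A function is *feasible* if it is the profile of a sequence. It is a *minimal profile* if it is minimal among feasible functions in the pointwise order. We use three immediate facts.

- Below every feasible function there is a minimal profile.
- A sequence with a minimal profile repeats no coloring.
- The restriction of a feasible function to an induced subinstance is feasible.

A *schedule with $r$ rounds* is a list of colorings $\alpha=f_0,\dots,f_r=\beta$ in which the vertices changed in each round form an independent set, possibly empty. Its profile is defined in the same way. The changes in a round can be performed one at a time, because each edge has at most one changing end. Hence the profile of a schedule is feasible.

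The *attribute* of a vertex $v$ is $(\sigma(v),L(v),\alpha(v),\beta(v))$. There are at most $3^h2^kk^2$ attributes. A *morphism* $\varphi\colon I\to J$ between instances is a map between the nodes of their signed trees that preserves heights, the parent relation, and the attributes of leaves. It need not be injective. By the definition of a signed tree, it maps adjacent vertices to adjacent vertices.

**Lemma 8.** Let $\varphi\colon I\to J$ be a morphism. If $J$ has a sequence with $r$ steps and profile $m$, then $I$ has a schedule with $r$ rounds and profile $m\circ\varphi$.

*Proof.* Compose each coloring with $\varphi$. This gives colorings of $I$, with the correct first and last ones. When a vertex $u$ of $J$ is recolored, exactly the vertices in $\varphi^{-1}(u)$ change. They are independent, since $u$ is not adjacent to itself. ∎

**Lemma 9.** There is a computable function $K$ with the following property. Let $\tau$ map the vertices of $I$ to a set of size $p$. Then there are an induced subinstance $J$ with at most $K(p)$ vertices and a morphism $\varphi\colon I\to J$ with $\tau\circ\varphi=\tau$.

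*Proof.* Let the *type* of a leaf be its attribute together with its $\tau$-value. Let the type of an inner node be the set of types of its children. At height $i$ there are at most $t_i$ types, where $t_0=3^h2^kk^2p$ and $t_{i+1}=2^{t_i}$.

Keep the root. At each kept node, keep one child of each type that occurs among its children. At most $K(p)=t_0t_1\cdots t_{h-1}$ leaves are kept.

Define $\varphi$ from the top down, starting by fixing the root. If $x$ has been mapped to a kept node $y$ of the same type, map each child of $x$ to the kept child of $y$ of the same type. ∎

**Lemma 10.** Let $I_1,I_2,\dots$ be instances, and let $m_j\colon V(I_j)\to\mathbb N$ be arbitrary functions. There are $i<j$ and a morphism $\varphi\colon I_j\to I_i$ with $m_i\circ\varphi\le m_j$.

*Proof.* Regard the trees as disjoint, and write $m$ for the union of the $m_j$. Define a relation on nodes of equal height as follows.

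- For leaves, $x\preceq y$ if their attributes agree and $m(x)\le m(y)$.
- For inner nodes, $x\preceq y$ if for every child $y'$ of $y$ there is a child $x'$ of $x$ with $x'\preceq y'$.

Let $x(i)$ be the root of the tree of $I_i$. If $x(i)\preceq x(j)$, then choosing witnesses from the top down gives the required morphism. Suppose, for a contradiction, that this fails for all $i<j$.

For $r=0,\dots,h$ and all $i_0<\dots<i_r$, we construct a node $x(i_0,\dots,i_r)$ of height $h-r$ such that

$$x(i_0,\dots,i_r)\not\preceq x(i_1,\dots,i_{r+1})\qquad\text{whenever }i_0<\dots<i_{r+1}.\tag{1}$$

For $r=0$ this is our supposition. Suppose (1) holds for some $r<h$. Then $x(i_1,\dots,i_{r+1})$ has a child $y$ such that $x'\not\preceq y$ for every child $x'$ of $x(i_0,\dots,i_r)$. Define $x(i_0,\dots,i_{r+1})=y$.

The node $x(i_0,\dots,i_{r+1})$ is a child of $x(i_1,\dots,i_{r+1})$. By the choice of $x(i_1,\dots,i_{r+2})$, no such child is $\preceq x(i_1,\dots,i_{r+2})$. This proves (1) for $r+1$.

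For $r=h$ the nodes are leaves. Color each $(h+1)$-set of indices by the attribute of its leaf. By the infinite Ramsey theorem, there are indices $j_0<j_1<\cdots$ all of whose $(h+1)$-subsets have the same color. By (1), the natural numbers $m(x(j_\ell,\dots,j_{\ell+h}))$ strictly decrease for $\ell=0,1,2,\dots$. This is impossible. ∎

**Proposition 11.** One can compute numbers $F$ and $R$ from $H$ and $h$ such that every minimal profile $m$ of every instance satisfies $\max m\le F$ and is the profile of a schedule with $R$ rounds.

*Proof.* **A bound exists.** Otherwise, choose instances $I_j$ with minimal profiles $m_j$ whose maxima strictly increase. Take $i<j$ and $\varphi$ from Lemma 10. By Lemma 8, $m_i\circ\varphi$ is feasible for $I_j$. It is at most $m_j$, so it equals $m_j$ by minimality. Thus $\max m_j\le\max m_i$, a contradiction.

**A bound is computable.** We claim that if some instance has a minimal profile with an entry greater than $N$, then so does an instance with at most $K(N+2)$ vertices.

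Let $m$ be such a profile for $I$. Apply Lemma 9 with $\tau=\min(m,N+1)$ to obtain $J$ and $\varphi$. Choose a minimal profile $m'$ of $J$ with $m'\le m|_{V(J)}$. If $\max m'\le N$, then for every vertex $v$ of $I$,

$$m'(\varphi(v))\le\min\{m(\varphi(v)),N\}=\min\{m(v),N\}.$$

So the feasible function $m'\circ\varphi$ is at most $m$ and differs from $m$. This contradicts minimality and proves the claim.

Up to isomorphism, there are finitely many instances with signed trees of height $h$ and at most $K(N+2)$ vertices. Their minimal profiles can be computed by listing all sequences without repeated colorings. We can therefore decide whether $N$ is a valid bound. Test $N=0,1,2,\dots$, and let $F$ be the first valid one. The search terminates because a bound exists.

**The number of rounds.** Put $R=k^{K(F+1)}$. Given a minimal profile $m$, apply Lemma 9 with $\tau=m$. Choose a minimal profile $m'\le m|_{V(J)}$ of the resulting instance $J$. A sequence with profile $m'$ repeats no coloring, so it has fewer than $R$ steps.

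Lemma 8 gives a schedule with profile $m'\circ\varphi\le m\circ\varphi=m$. Equality holds by minimality. Add idle rounds to obtain exactly $R$ rounds. ∎

A shortest sequence has a minimal profile. There are finitely many graphs $H$ on $k$ colors, so we may take the maximum of the bounds over all of them. With Lemma 7, this proves **Theorem 3**.

## 4. Proof of Theorem 1

Compute a signed tree of height $h=\mathrm{bd}(G)+1$ and the number $R$ from Proposition 11. Weights are nonnegative, so if a sequence exists, some cheapest sequence has a minimal profile. It therefore suffices to find a cheapest schedule with $R$ rounds.

A *trajectory* is a tuple $p=(p_0,\dots,p_R)$ of colors. It is *allowed* for $v$ if $p_0=\alpha(v)$, $p_R=\beta(v)$, and all its entries lie in $L(v)$. Its cost at $v$ is $w(v)$ times its number of changes.

Two trajectories $p,q$ are *compatible* if $p_jq_j\in E(H)$ for all $j$, and they never change in the same round. A schedule is exactly a choice of allowed trajectories $p^v$ in which adjacent vertices receive compatible trajectories.

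Let $x$ be a node, and consider a choice of allowed trajectories for the leaves below $x$. Call it *good* if the following holds for every inner node $y$ in the subtree of $x$: if $y$ has height $i$, then any two leaves below $y$ with opposite signs in coordinate $i$ have compatible trajectories. The *summary* of the choice is the set

$$S=\{(\sigma(v),p^v): v\text{ is a leaf below }x\}.$$

There are at most $2^{3^hk^{R+1}}$ summaries. Let $D_x(S)$ be the least cost of a good choice with summary $S$, or $\infty$ if there is none.

At a leaf, the table $D_x$ is given by the allowed trajectories and their costs. At an inner node of height $i$, combine the tables of the children one at a time using

$$(D*D')(S)=\min_{S_1\cup S_2=S}\bigl(D(S_1)+D'(S_2)\bigr).$$

Then set the entry for $S$ to $\infty$ if $S$ contains pairs $(\sigma,p)$ and $(\sigma',q)$ with $\sigma_i=+$, $\sigma'_i=-$ and $p,q$ incompatible. This computes $D_x$, because a choice is good at $x$ exactly when it is good at every child and passes this test.

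By the definition of a signed tree, the good choices at the root are exactly the schedules. The smallest root entry is therefore the optimum, and it is $\infty$ exactly when no sequence exists. Backtracking gives a cheapest schedule, whose changes we perform one at a time.

The tree has at most $hn+1$ nodes. Once it is known, the number of arithmetic operations is at most $n$ times a computable function of $k$ and $h$. ∎

## 5. From constraint systems to list coloring

A *constraint system* has variables with finite domains and a list of *nogoods*. A nogood is a nonempty conjunction of conditions "$x=a$" on distinct variables. A *solution* is an assignment that makes every nogood false. A reconfiguration step changes one variable, and all assignments visited must be solutions.

Give each variable $x$ a *palette* of distinct colors $\kappa(x,a)$, one for each value $a$. Require variables that share a nogood to have disjoint palettes. Build a graph with lists as follows.

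- Each variable is a vertex whose list is its palette.
- Each nogood $C$ is a vertex adjacent to its variables. Its list consists of the colors $\kappa(x,a)$ for the conditions "$x=a$" in $C$.

**Lemma 12.** The restrictions of proper list colorings to the variables are exactly the solutions. Every sequence of solutions lifts to a recoloring sequence between any given extensions of its ends, with the same variable moves. The lift recolors each nogood vertex at most once per step and once at the end.

*Proof.* A nogood vertex can take a color $\kappa(x,a)$ from its list exactly when $x\ne a$. Nogood vertices are pairwise nonadjacent. This proves the first assertion.

Consider a step from $f$ to $f'$ that changes $x$. Every nogood has a condition that is false under both $f$ and $f'$. Otherwise its conditions on other variables would all hold, and its condition on $x$, if any, would hold under $f$ or $f'$. One of these would then not be a solution.

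Give each nogood vertex the color of such a condition, and then recolor $x$. After the last step, give the nogood vertices their target colors. ∎

Suppose the variables form a rooted forest, and the variables of each nogood lie on one root-to-leaf path. Take $\kappa(x,a)=(\mathrm{depth}(x),a)$. Make each nogood vertex a child of its deepest variable, and add all missing ancestor–descendant edges. These edges join vertices with disjoint lists, so they change nothing. We call the result the *forest translation*. It is trivially perfect, and its forest has at most one more level than the original.

*Proof of Corollary 2(d).* Let the domain size be $q$ and the primal treedepth be $t$. A depth-first search forest of the primal graph has at most $2^t$ levels. Each constraint has at most $t$ variables, which lie on one root-to-leaf path, and it can be written as at most $q^t$ nogoods. Apply the forest translation and give the nogood vertices weight zero. By Lemma 12 the optimum is unchanged, so Corollary 2(b) applies. ∎

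**Guards.** Let $p$ be a Boolean variable and $\Gamma$ a condition on other variables. To *guard $p$ by $\Gamma$*, add a new Boolean *shadow* $p'$ and forbid "$p\ne p'$ and not $\Gamma$". If the negation of $\Gamma$ is a disjunction of $j$ conjunctions, this takes $2j$ nogoods.

When a step flips $p$, we have $p\ne p'$ just before or just after it. So $p$ can flip only while $\Gamma$ holds. Conversely, while $\Gamma$ holds, the guard permits flipping $p$ and then $p'$. In the sequences we construct, a flip of a guarded variable is always followed immediately by a flip of its shadow.

## 6. Proof of Theorem 4

A *hub system* is a constraint system with one distinguished variable $X$, the *hub*. All other variables are Boolean and form a rooted forest. The Boolean variables of each nogood lie on one root-to-leaf path, and any nogood may also mention the hub.

The *depth* is the largest number of nodes on such a path. The *size* is the total number of hub values, variables and nogoods. The next lemma shrinks the hub exponentially while adding only a constant to the depth.

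**Lemma 13.** Suppose we are given a hub system with $N\ge2$ hub values, depth $t$ and size $M$, with initial and target solutions. Put $r=\lceil\log_2N\rceil$. In polynomial time one can construct an equivalent reachability instance of a hub system with $4r+1$ hub values, depth at most $t+5$ and size $O(rM)$.

The old Boolean variables are retained. Every new sequence projects to an old sequence with the same moves on these variables. Each hub move in the projection comes from a flip of one of $2r+1$ specified new Boolean variables.

*Proof.* Enlarge the hub domain to $\{0,1\}^r$, forbidding each added value by a nogood. Write each nogood $C$ that mentions the hub as $(X=a_C)\wedge P_C$, where $P_C$ may be empty.

**Construction.** Replace $X$ by the following variables, for $i\in\{0,1\}$:

- a register $R_i=(x_{i1},\dots,x_{ir})$ of Boolean variables;
- a Boolean selector $s$, shared by the two registers, and a Boolean write flag $u_i$;
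- a Boolean *certificate* $z_{Ci}$ for each nogood $C$ that mentions $X$.

The new hub $Y$ takes the values $\bot$ and $(i,j,b)$, where $i,b\in\{0,1\}$ and $1\le j\le r$. Keep the nogoods that do not mention $X$, and impose these constraints:

1. If $Y=(i,j,b)$, then $x_{ij}=b$.
2. The variable $x_{ij}$ is guarded by $u_i=1$.
3. The conjunction $(u_i=1)\wedge(z_{Ci}=1)$ is forbidden.
4. The variable $z_{Ci}$ is guarded by "$Y=(i,j,1-(a_C)_j)$ for some $j$".
5. The conjunction $(s=i)\wedge(z_{Ci}=0)\wedge P_C$ is forbidden.

The new forest starts with the path $s,u_0,u_1$. Below $u_1$, attach the old forest and the two-node paths $x_{ij},x'_{ij}$. Attach each path $z_{Ci},z'_{Ci}$ below the deepest variable of $P_C$, or below $u_1$ if $P_C$ is empty. The Boolean variables of every nogood now lie on one root-to-leaf path. The depth is at most $t+5$. Each guard in constraint 4 takes $O(r)$ nogoods, so the size is $O(rM)$.

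Encode an old solution with hub value $a$ as follows. Keep its Boolean values, and set $R_0=R_1=a$, $s=u_0=u_1=0$ and $Y=\bot$. Set $z_{Ci}=1$ exactly when $a\ne a_C$. Each new shadow equals its variable. This is a solution. The new initial and target solutions are the encodings of the old ones.

**From new sequences to old ones.** Along every sequence starting at an encoding,

$$z_{Ci}=1\quad\Longrightarrow\quad R_i\ne a_C.\tag{2}$$

This holds initially. When $z_{Ci}$ flips, constraints 4 and 1 give $R_i\ne a_C$. When a bit of $R_i$ flips, constraints 2 and 3 give $z_{Ci}=0$ for all $C$. No other step affects (2).

Project each assignment by setting $X=R_s$. If $P_C$ holds, constraint 5 gives $z_{Cs}=1$, and (2) gives $X\ne a_C$. So the projection is an old solution. Each step changes at most one projected variable. The value of $X$ changes only when $s$ or a register bit flips.

**From old sequences to new ones.** A step on an old Boolean variable is also a step between encodings.

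To simulate a hub step from $a$ to $a'$, we first show how to reload the inactive register $R_i$, where $i\ne s$. Constraint 5 is vacuous for this $i$. When $u_i=0$ and $R_i\ne a_C$, we can flip $z_{Ci}$: choose $j$ with $x_{ij}\ne(a_C)_j$, set $Y=(i,j,x_{ij})$, flip the certificate, and reset $Y=\bot$.

Use this to turn off all certificates of register $i$. Set $u_i=1$, write $a'$ into $R_i$, and set $u_i=0$. Then turn on all $z_{Ci}$ with $a_C\ne a'$.

Now reload $R_1$, set $s=1$, reload $R_0$, and set $s=0$. Both changes of $s$ respect constraint 5, because the old assignment with hub value $a'$ is a solution. We end at its encoding. ∎

**Iteration.** Start with a hub system of depth 2, size $M$ and $N$ hub values. Apply Lemma 13 until at most 32 hub values remain.

For $N\ge256$, the next value $N'=4\lceil\log_2N\rceil+1$ satisfies $N'/8\le\log_2(N/8)$. From fewer than 256 values, two applications suffice. So there are at most $\log^*N+2$ applications. The final depth is at most $5\log^*N+12$. The final size is $M\cdot(O(\log N))^{\log^*N+2}=MN^{o(1)}$.

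Put the remaining hub above the forest and apply the forest translation. In polynomial time we obtain an equivalent list coloring instance on a trivially perfect graph, with

$$k\le32+2(5\log^*N+12)=10\log^*N+56.\tag{3}$$

**Proof of (a).** Membership in PSPACE is standard. For hardness we use nondeterministic constraint logic. An instance is a graph of maximum degree three with edge weights in $\{1,2\}$. An orientation is *legal* if every vertex has incoming weight at least two. It is PSPACE-complete to decide whether two legal orientations are connected by single edge reversals through legal orientations [10].

For each edge $e$, take a Boolean variable $y_e$ for its orientation. The hub values are $\bot$ and the pairs $(e,\rho)$ such that $\rho$ orients the at most four other edges meeting $e$, and both orientations of $e$ are then legal at both ends of $e$.

Require that $X=(e,\rho)$ implies that those other edges agree with $\rho$. Guard $y_e$ by "$X=(e,\rho)$ for some $\rho$". The pairs $y_e,y'_e$ form a forest of depth 2. The initial and target solutions represent the two given orientations, with $X=\bot$ and $y'_e=y_e$.

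Every permitted flip of $y_e$ preserves legality. Conversely, a legal reversal is simulated by choosing the matching hub value, flipping $y_e$, and resetting the hub.

The system has polynomial size, and $N$ is at most $1+16\cdot(\text{number of edges})$. The final graph contains every $y_e$, so $N=O(n)$. By (3), $k\le10\log^*n+O(1)$. For large $n$ this gives $\lfloor k/11\rfloor<\log^*n$, so $\mathrm{tow}(\lfloor k/11\rfloor)<n$. An algorithm with the stated running time would therefore imply P = PSPACE.

**Proof of (b).** Take hub values $1,\dots,N$ and Boolean variables $y_1,\dots,y_N$, with $y_i$ guarded by $X=i$. All Boolean variables must go from 0 to 1, and the hub starts and ends at 1. This is a yes-instance, and every sequence moves the hub at least $N-1$ times.

After the first application of Lemma 13, every sequence flips some Boolean variable at least $(N-1)/(2\lceil\log_2N\rceil+1)$ times. The later projections preserve Boolean moves, so the same holds in the final coloring instance.

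Let $j=\lfloor k/11\rfloor$ and $N=\mathrm{tow}(j+1)$. For large $k$, this number of flips is at least $\mathrm{tow}(j)$. By (3), the instance uses at most $10j+66\le k$ colors. ∎

## 7. Proof of Theorem 5

We reduce from Vertex Cover. Let $Q$ be a graph on $\{1,\dots,N\}$ with at least one edge, and let $\ell\le N$ be the budget.

**The constraint system.** There are two global Boolean variables, a clock $c$ and a marker $\mu$. Each edge $e$ has a Boolean flag $x_e$ and a variable $y_e$ whose two values are the ends of $e$. It also has $N$ *tokens* $(e,t)$, for $1\le t\le N$, each with Boolean variables $p_{et},q_{et},a_{et},b_{et}$. The constraints are:

1. The clock $c$ is guarded by $\mu=0$.
2. The variable $p_{et}$ is guarded by $c=0$, and $q_{et}$ is guarded by $c=1$.
3. If $p_{et}\ne q_{et}$, then $a_{et}=1$ and $b_{et}=1$.
4. The flag $x_e$ is guarded by: $\mu=1$, and $(p_{et},q_{et})$ equals $(1,1)$ for all $t\le y_e$ and $(0,0)$ for all $t>y_e$.
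5. The conjunction $(a_{et}=1)\wedge(b_{et'}=1)$ is forbidden for $t\ne t'$.

Initially $y_e$ is the smaller end of $e$, and everything else is 0. In the target, all $x_e,p_{et},q_{et}$ equal 1, and $c=N\bmod2$. Shadows equal their variables, and all remaining variables have their initial values.

Give $c$ weight $2N+1$, give $\mu$ weight 1, and give everything else weight 0. Put $W=N(2N+1)+2\ell$. We claim that a sequence of cost at most $W$ exists if and only if $Q$ has a vertex cover of size at most $\ell$.

Given such a cover, do the following for $t=1,\dots,N$.

- For every $e$, set $a_{et}=b_{et}=1$ and flip whichever of $p_{et},q_{et}$ the clock permits.
- Flip the clock. For every $e$, flip the other of these two bits and reset $a_{et},b_{et}$.
- If $t$ is in the cover, set $\mu=1$. For every $e\ni t$ with $x_e=0$, set $y_e=t$, flip $x_e$, and restore $y_e$. Then reset $\mu$.

This sequence has polynomial length and cost at most $W$.

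Conversely, take a sequence of cost at most $W$. Since $W<(N+1)(2N+1)$, the clock flips at most $N$ times. Call a token *busy* when $p_{et}\ne q_{et}$. By constraints 3 and 5, at most one token of each edge is busy at any time.

A token that goes from $(0,0)$ to $(1,1)$ has a busy period that is entered by flipping one of its two bits and left by flipping the other. By constraint 2, the clock flips during this period. Thus different tokens of one edge need different clock flips.

Consider a step that flips $x_e$, and let $v$ be the current value of $y_e$. By constraint 4, there are at least $v$ clock flips before this step and at least $N-v$ after it. So there are exactly $N$ clock flips in total, and exactly $v$ precede this step.

The marker is 1 at this step. It is 0 at every clock flip and at the end. So it flips at least twice between the $v$-th clock flip and the next one, or the end if $v=N$. The budget allows only $2\ell$ marker flips, so at most $\ell$ different values $v$ occur. Every flag must flip, so these values form a vertex cover. This proves the claim.

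**Translation to list coloring.** Including shadows, there are twelve variable names:

$$c,\ c',\ \mu,\ y,\ x,\ x',\ p,\ p',\ q,\ q',\ a,\ b.$$

Give each name two colors, treating the values of $y$ as "smaller end" and "larger end". All these colors are distinct, except that $a=1$ and $b=1$ share one. This uses 23 colors.

Constraints 1–4 can be written as nogoods that each involve at most one edge and one token, use each name at most once, and never use both $a$ and $b$. For constraint 4, the guard fails exactly when $\mu=0$ or a single token bit is wrong for the current value of $y_e$.

Apply Lemma 12 to these nogoods, giving the nogood vertices weight 0. Enforce constraint 5 by adding the edges $a_{et}b_{et'}$ for $t\ne t'$. The lifts in Lemma 12 respect these edges, because their extra moves recolor only nogood vertices.

**Removing the weights.** Choose a polynomially bounded integer $B$ that exceeds the length of the lifted sequence above for any cover. Replace each vertex $v$ by $Bw(v)+1$ pairwise nonadjacent twins.

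As in [8], the shortest length in the new graph equals the least cost in the old graph under the weights $Bw+1$. For one inequality, move the twins one after another. For the other, restrict a sequence to the least often recolored twin in each class.

If a cover of size at most $\ell$ exists, the shortest length is less than $B(W+1)$. Conversely, a length below $B(W+1)$ gives a sequence of $w$-cost at most $W$, and hence such a cover.

**Shrub-depth.** Build a tree of height 4. The root has one child for each edge of $Q$ and one for the global variables. Each edge node has one child for each token and one for its other variables. The global node has a single child. The next level consists of the twin classes, and the leaves are the twins. Place each nogood with its token if it has one, otherwise with its edge if it has one, and otherwise with the global variables.

Label each variable vertex by its name. Label each nogood vertex by its pattern, viewed as a partial assignment to the twelve names. This uses a constant number of labels.

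A nogood vertex and a variable vertex are adjacent exactly when the name occurs in the pattern and one of the following holds:

- the name is global;
- it is $x$, $x'$ or $y$, and both vertices lie below the same edge node;
- it is a token name, and both vertices lie below the same token node.

Vertices named $a$ and $b$ are adjacent exactly when their lowest common ancestor is an edge node. There are no other edges. So this is a tree-model of constant height with a constant number of labels. ∎
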